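# A short proof of Belousov's formula for second differentials in the Quillen spectral sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belousov expressed the differential $d_2\colon E_2^{p,-p-1}\to CH^{p+2}(X)$ of Quillen's spectral sequence through generalized first Chern classes. His proof computes with paths in a model of the $K$-theory space. We show that no such computation is needed. The formula is forced by the exactness of the localization sequence, because a rational function on a normal variety is determined by its divisor up to a global unit.

## 1. Introduction

**Known results.** Quillen [Q, §7.5] constructed the spectral sequence of the filtration of coherent sheaves by codimension of support. He identified the differential $d_1$ from the $K_1$-diagonal to the $K_0$-diagonal with the divisor map. Belousov [B, Theorem 2.1] found a formula for the corresponding differential $d_2$, valid on possibly singular varieties over any field.

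The substance of Belousov's theorem is the value of a connecting map $\partial\colon K_1\to K_0$ on a rational function. To find it, he uses a functorial $H$-space model of $K$-theory, for which he refers to Gillet and Grayson [GG]. In this model objects give points and short exact sequences give paths, subject to three compatibility conditions. He composes and translates such paths, and identifies the resulting loop in the $K$-theory space of a quotient category [B, §§4–5].

I know of no other published proof of the theorem. One could instead start from a general description of $\partial$ for a Serre quotient, such as Snaith's [Sn] or the "cokernel minus kernel" formula [W, Exercise V.5.1]. That only moves the homotopy computation into the cited result.

**What is new.** The proof in §3 removes that computation. It uses no model of $K$-theory, no paths or homotopies, and no general formula for $\partial$. Its only $K$-theoretic inputs are the standard facts used to set up the statement. Even the formula $d_1=\operatorname{div}$ need not be assumed, as §4 shows. The other inputs are two textbook facts:

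- the normalization of a variety is finite;
- a rational function with zero divisor on a normal variety is a global unit.

The idea is as follows. On a normal variety, the expected value of $\partial\varphi$ dies in the next group of the localization sequence. So it equals $\partial\psi$ for *some* function $\psi$. Comparing divisors shows that $\varphi/\psi$ is a unit, and $\partial$ kills units.

The proof also gives a slightly more general statement. Belousov writes each rational function as a ratio of two sections of a line bundle. This is not always possible, since there are proper surfaces with trivial Picard group [Sc]. We allow any torsion-free sheaf of rank one, and then such a presentation always exists.

Some ingredients have been used before for other purposes. Belousov notes, as a consistency check, that the two cokernels in his formula have the same class in $K_0(X)$ [B, §1]. He also uses normalization to compute his Chern classes [B, Proposition 3.3]. Lifting units to $K_1$ to show that differentials vanish is standard; see for example [KM, §3].

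## 2. Definitions and statement

Fix a field $k$. A *variety* is an integral scheme of finite type over $k$. Let $X$ be any equidimensional scheme of finite type over $k$. Write $X^{(p)}$ for the set of its closed subvarieties of codimension $p$, and $Z^p(X)$ for the free abelian group on this set. Let $\mathcal M_X^p$ be the category of coherent sheaves with support of codimension at least $p$. We regard sheaves on a closed subvariety as sheaves on $X$.

The spectral sequence and its low-degree terms are described by three standard facts.

**(K1) Units.** For commutative rings $R$ there is a natural homomorphism $R^\times\to K_1(R)$. It is an isomorphism for fields [W, Chapters III–IV].

**(K2) Localization.** A Serre subcategory of an abelian category gives a long exact sequence of $K$-groups, natural for exact functors of such pairs [Q, §5, Theorem 5]. For $\mathcal M_X^{p+1}\subset\mathcal M_X^p$, after dévissage, it ends with
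$$
K_1(\mathcal M_X^p)\to\bigoplus_{W\in X^{(p)}}k(W)^\times
\xrightarrow{\ \partial\ }K_0(\mathcal M_X^{p+1})
\xrightarrow{\ \rho\ }K_0(\mathcal M_X^p)
\xrightarrow{\ z\ }Z^p(X)\to0
$$
[Q, §7, Theorem 5.4]. Here $\rho$ is induced by inclusion, and $z$ records the lengths of a sheaf at the points of codimension $p$. The summand $k(W)^\times=K_1(k(W))$ arises by viewing $k(W)$-vector spaces as $\mathcal O_{X,W}$-modules. We write its elements as $(W,\varphi)$.

**(K3) The first differential.** The map $d_1=z\partial$ sends $(W,\varphi)$ to $\operatorname{div}\varphi$ [Q, §7, 5.14–5.16]. This fixes the sign convention for $\partial$, which is the same as in [B].

The Quillen spectral sequence comes from the exact couple formed by the sequences (K2). By (K3), $E_2^{q,-q}=CH^q(X)$. An element of $E_2^{p,-p-1}$ is represented by a finite sum $\alpha=\sum_i(W_i,\varphi_i)$ with
$$z\partial\alpha=\sum_i\operatorname{div}\varphi_i=0 .$$
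By the definition of the second differential of an exact couple,
$$
d_2\alpha=[z(y)]\in CH^{p+2}(X),\qquad\text{where }\ \rho(y)=\partial\alpha. \tag{1}
$$

Belousov's *generalized first Chern class* $c_1^q\colon K_0(\mathcal M_X^q)\to CH^{q+1}(X)$ is defined as follows. Let $\sigma\colon Z^q(X)\to K_0(\mathcal M_X^q)$ be the section of $z$ that sends a subvariety $Z$ to $[\mathcal O_Z]$. Then
$$
c_1^q(x)=[z(y)]\in CH^{q+1}(X),\qquad\text{where }\ \rho(y)=x-\sigma z(x). \tag{2}
$$
By (K2), such a $y$ exists and is unique modulo the image of $\partial$. By (K3), $c_1^q$ is therefore a well-defined homomorphism.

**Theorem.** *Let $p\ge0$, and let $\alpha=\sum_i(W_i,\varphi_i)$ represent an element of $E_2^{p,-p-1}$. Write $\varphi_i=f_i/g_i$, where*
$$f_i,g_i\colon\mathcal O_{W_i}\to\mathcal L_i$$
*are nonzero sections of a torsion-free coherent sheaf of rank one on $W_i$. Put $\mathcal F_i=\operatorname{Coker}f_i$ and $\mathcal G_i=\operatorname{Coker}g_i$. Then*
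$$
d_2\alpha=\sum_i\bigl(c_1^{p+1}(\mathcal F_i)-c_1^{p+1}(\mathcal G_i)\bigr)\qquad\text{in }CH^{p+2}(X).
$$

Belousov's theorem is the case where $p\ge1$ and the $\mathcal L_i$ are line bundles. In general one can always take $\mathcal L_i=\mathcal O_{W_i}+\varphi_i\mathcal O_{W_i}\subset k(W_i)$, with $f_i=\varphi_i$ and $g_i=1$.

## 3. Proof

A *fractional ideal* on a variety $W$ is a nonzero coherent subsheaf of the constant sheaf $k(W)$. Choosing a basis of the generic stalk identifies each $\mathcal L_i$ with a fractional ideal. Then $f_i$ and $g_i$ become rational functions, still with ratio $\varphi_i$.

**Step 1: normal varieties.** *Let $f,g$ be nonzero global sections of a fractional ideal $\mathcal L$ on a normal variety $V$. Then*
$$
\partial(f/g)=[\mathcal L/f\mathcal O_V]-[\mathcal L/g\mathcal O_V]\qquad\text{in }K_0(\mathcal M_V^1).
$$

Call the right side $\xi$, and consider the exact sequence
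$$
K_1(\mathcal M_V^0)\to k(V)^\times\xrightarrow{\ \partial\ }K_0(\mathcal M_V^1)\xrightarrow{\ \rho\ }K_0(\mathcal M_V^0).
$$
Since $f\mathcal O_V\cong g\mathcal O_V$, we have $\rho\xi=0$. Hence $\xi=\partial\psi$ for some $\psi\in k(V)^\times$.

At the generic point of a prime divisor with valuation $v$, the stalk of $\mathcal L$ has a single generator $e$. The multiplicity of $z(\xi)$ there is $v(f/e)-v(g/e)=v(f/g)$. Thus
$$\operatorname{div}\psi=z(\xi)=\operatorname{div}(f/g).$$
Since $V$ is normal, $f/g=u\psi$ for a unit $u$ of $R=\Gamma(V,\mathcal O_V)$.

By (K1), the inclusion $R^\times\subset k(V)^\times$ factors as
$$R^\times\to K_1(R)\to K_1(\mathcal M_V^0)\to k(V)^\times,$$
where the middle map is induced by $P\mapsto P\otimes_R\mathcal O_V$ on finitely generated projective modules. So $\partial u=0$ by exactness, and $\partial(f/g)=\partial\psi=\xi$.

**Step 2: arbitrary subvarieties.** *Let $f,g$ be nonzero global sections of a fractional ideal $\mathcal L$ on $W\in X^{(p)}$, and write $\mathcal O=\mathcal O_W$. Then*
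$$
\partial(W,f/g)=[\mathcal L/f\mathcal O]-[\mathcal L/g\mathcal O]\qquad\text{in }K_0(\mathcal M_X^{p+1}).
$$

Let $\nu\colon V\to W$ be the normalization. Put $\mathcal O'=\nu_*\mathcal O_V$ and $\mathcal L'=\mathcal L\mathcal O'$, both fractional ideals on $W$. The morphism $V\to X$ is finite. So its direct image functor is exact and sends $\mathcal M_V^j$ to $\mathcal M_X^{p+j}$. At the generic point it induces the inclusion of the summand $k(V)^\times=k(W)^\times$. Apply Step 1 to $\mathcal L\mathcal O_V$ and push forward. By the naturality in (K2),
$$
\partial(W,f/g)=[\mathcal L'/f\mathcal O']-[\mathcal L'/g\mathcal O'].
$$

For $s\in\{f,g\}$, the two chains $s\mathcal O\subset s\mathcal O'\subset\mathcal L'$ and $s\mathcal O\subset\mathcal L\subset\mathcal L'$ give
$$
[\mathcal L'/s\mathcal O']+[\mathcal O'/\mathcal O]
=[\mathcal L'/s\mathcal O]
=[\mathcal L'/\mathcal L]+[\mathcal L/s\mathcal O].
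$$
All these quotients vanish at the generic point of $W$, so this identity holds in $K_0(\mathcal M_X^{p+1})$. Subtracting the identity for $g$ from the identity for $f$ proves the claim.

**Step 3: conclusion.** Since $z\partial\alpha=0$, definitions (1) and (2) give $d_2\alpha=c_1^{p+1}(\partial\alpha)$. By Step 2, $\partial\alpha=\sum_i([\mathcal F_i]-[\mathcal G_i])$. The theorem follows because $c_1^{p+1}$ is additive. ∎

## 4. The divisor formula also follows from exactness

The proof is complete, and (K3) is already needed to state the theorem. We nevertheless derive (K3) from (K1) and (K2), to show that citing it conceals no homotopy computation.

Let $A$ be a discrete valuation ring containing $k$, with fraction field $F$, valuation $v$ and uniformizer $t$. Let $\mathcal M_A$ be the category of finitely generated $A$-modules. Its Serre subcategory of finite-length modules has $K_0=\mathbb Z$, by length. This gives an exact sequence
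$$
K_1(\mathcal M_A)\to F^\times\xrightarrow{\ \partial_A\ }\mathbb Z\to K_0(\mathcal M_A).
$$
The last map is zero because $[A/tA]=[A]-[A]$. So $\partial_A$ is surjective. It kills $A^\times$ by (K1), and therefore $\partial_A=\pm v$.

To see that the sign is independent of $A$, we use Quillen's device of comparing with the affine line. Let $B=k[T]_{(T)}$. The homomorphism $B\to A$ with $T\mapsto t$ makes $A$ a torsion-free, hence flat, $B$-module. Base change sends $B/TB$ to $A/tA$, so it preserves lengths. Naturality gives $\partial_A(t)=\partial_B(T)$. Thus there is one overall sign, which the convention for $\partial$ sets to $+$.

Localizing at each prime divisor now gives $z\partial\psi=\operatorname{div}\psi$ for a rational function $\psi$ on a normal variety. This is the only case of (K3) used in Steps 1 and 2.

For the general case of (K3), apply $z$ to Step 2, with $\mathcal L=\mathcal O_W+\varphi\mathcal O_W$, $f=\varphi$ and $g=1$. Let $A$ now be the local ring of $W$ at a point of codimension one, and let $L$ be the stalk of $\mathcal L$ there. After multiplying $L$, $f$ and $g$ by a common denominator, we may assume $L\subset A$. The multiplicity of $z\partial(W,\varphi)$ at this point is then
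$$
\operatorname{length}(L/fA)-\operatorname{length}(L/gA)
=\operatorname{length}(A/fA)-\operatorname{length}(A/gA).
$$
By definition, this is the multiplicity of $\operatorname{div}\varphi$. ∎

## References

[B] G. Belousov, *Second differentials in the Quillen spectral sequence*, arXiv:1709.03616.

[GG] H. Gillet and D. Grayson, *The loop space of the Q-construction*, Illinois J. Math. **31** (1987), 574–597.

[KM] N. Karpenko and A. Merkurjev, *Motivic decomposition of compactifications of certain group varieties*, arXiv:1402.5520.

[Q] D. Quillen, *Higher algebraic K-theory: I*, Lecture Notes in Math. **341**, Springer, 1973, 85–147.

[Sc] S. Schröer, *On non-projective normal surfaces*, Manuscripta Math. **100** (1999), 317–321.

[Sn] V. Snaith, *On the localisation sequence in K-theory*, Proc. Amer. Math. Soc. **79** (1980), 359–364.

[W] C. Weibel, *The K-book: An Introduction to Algebraic K-theory*, Graduate Studies in Mathematics **145**, Amer. Math. Soc., 2013.
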